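\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Sharp threshold and dead-core self-similarity for a nonlinear diffusion equation with spatially inhomogeneous strong absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider bounded non-negative solutions to
$$
\partial_t u=\Delta u^m-|x|^{\sigma}u^q, \qquad (t,x)\in(0,\infty)\times\real^N,
$$
with $m>1$, $q\in(0,1)$ and $\sigma>2(1-q)/(m-1)$. Iagar, Lauren\c{c}ot and S\'anchez proved that initial conditions which are bounded away from zero near the origin lead to convergence to a self-similar solution $U$. We characterize the whole \emph{basin of attraction} of $U$ and find the \emph{exact rate} of convergence. For initial conditions $\lambda\phi$ with $\phi(x)=o(|x|^{(\sigma+2)/(m-q)})$ as $x\to0$, we prove that there is a \emph{sharp threshold} $\lambda^*$, in any dimension and without symmetry. Above it the solution converges to $U$. Below it the solution decays faster, and we give conditions under which it vanishes in finite time or approaches an explicit non-diffusive profile. Finally, we prove the existence and uniqueness of a radially symmetric \emph{self-similar solution with a dead core}, and show that it attracts all radially symmetric threshold solutions.
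\end{abstract}

\section{Introduction and main results}

The subject of this paper is the large time behavior of solutions to
\begin{equation}\label{eq1}
\mathcal{L}u:=\partial_t u-\Delta u^m+|x|^{\sigma}u^q=0, \qquad (t,x)\in(0,\infty)\times\real^N,
\end{equation}
where $N\ge1$ and
\begin{equation}\label{range}
m>1, \qquad q\in(0,1), \qquad \sigma>\sigma^*:=\frac{2(1-q)}{m-1}.
\end{equation}
The absorption tends to make the solution vanish in finite time, except near $x=0$ where its coefficient degenerates, while the slow diffusion carries mass towards this point. Our aim is to decide which mechanism prevails and to describe the solution in each case.

For $\sigma=0$, finite time extinction and shrinking of supports are classical \cite{EK79,Ka84}. Every bounded solution still vanishes in finite time when $0<\sigma<\sigma^*$, see \cite{Be01,IL23}. In the range \eqref{range} the relevant exponents are
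\begin{equation}\label{exp}
\alpha=\frac{\sigma+2}{\sigma(m-1)+2(q-1)}, \qquad \beta=\frac{m-q}{\sigma(m-1)+2(q-1)}, \qquad \gamma:=\frac{\alpha}{\beta}=\frac{\sigma+2}{m-q},
\end{equation}
and two sufficient conditions are known, one for each outcome.

$\bullet$ Iagar, Lauren\c{c}ot and S\'anchez \cite{ILS} constructed a self-similar solution
$$
U(t,x)=t^{-\alpha}f(|x|t^{\beta})
$$
with a compactly supported, non-increasing profile $f$. They proved in \cite[Theorem~1.3]{ILS} that $t^\alpha\|u(t)-U(t)\|_\infty\to0$ if $u(0)\ge\delta>0$ in a ball centered at the origin. They also noticed that some condition is needed, because of the stationary solution
\begin{equation}\label{stat}
A|x|^\gamma, \qquad A:=[m\gamma(m\gamma+N-2)]^{-1/(m-q)}.
\end{equation}

$\bullet$ Iagar and Lauren\c{c}ot \cite{IL23} proved finite time extinction when $u(0,x)\le C|x|^a$ for some $a>\sigma/(1-q)$ and $\|u(0)\|_\infty$ is small.

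\noindent To our knowledge, the large time behavior has not been identified between these two situations, even when $u(0)$ is a multiple of the characteristic function of an annulus.

Self-similar solutions with a dead core are known in neighboring ranges. For $\sigma=\sigma^*$ and $m+q>2$, solutions of exponential form are constructed in \cite{ILS2}. For $1<q<m$, solutions with unbounded support are obtained in \cite{CV96} when $\sigma=0$ and in the recent work \cite{IM26} when $\sigma>0$. Neither case meets \eqref{range}. Sharp thresholds have mostly been studied for bistable and combustion reactions, see \cite{Zl06,DM10,Po11} for linear diffusion and \cite{LZ22,Zh26} for the porous medium equation.

\medskip

\noindent\textbf{Main results}. We supplement Eq.~\eqref{eq1} with the initial condition
\begin{equation}\label{ic}
u(0)=u_0\in L^\infty_+(\real^N):=\{z\in L^\infty(\real^N)\ :\ z\ge0 \text{ a.e.}\}.
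\end{equation}
The corresponding solution is continuous for $t>0$. A constant is called \emph{universal} if it depends only on $N$, $m$, $q$ and $\sigma$. The first result replaces the sufficient condition of \cite{ILS} by necessary and sufficient ones.

\begin{theorem}[Basin of attraction and exact rate]\label{th.basin}
Let $u$ be the solution to \eqref{eq1}, \eqref{ic}. Then $u\le U$ in $(0,\infty)\times\real^N$. Moreover, there is a universal constant $K>0$ such that the following statements are equivalent:
\begin{enumerate}[(a)]
\item $t^\alpha\|u(t)-U(t)\|_\infty\to0$ as $t\to\infty$;
\item $u(t_0,0)>0$ for some $t_0>0$;
\item $\int_{B(0,r)}u(t_0,x)\,dx\ge Kr^{N+\gamma}$ for some $t_0\ge0$ and $r>0$;
\item $U(t+\tau_2)\le u(t)\le U(t+\tau_1)$ for some $\tau_2>\tau_1>0$ and all large $t$.
\end{enumerate}
When they hold, there are $C_2>C_1>0$, depending on $u_0$, such that, for all large $t$,
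\begin{equation}\label{rate}
C_1t^{-\alpha-1}\le\|u(t)-U(t)\|_\infty\le C_2t^{-\alpha-1}.
\end{equation}
\end{theorem}

We say that $u$ is \emph{focusing} if (b) holds. With $t_0=0$, condition (c) can be read on the initial condition. It holds if $u_0(x)\ge c|x|^a$ near the origin for some $c>0$ and $a<\gamma$. It also holds for data which vanish near the origin but have enough mass further away. The proof is given in Section~\ref{sec.basin}. A universal upper bound of the same kind is obtained for $q=m$ in \cite{IL26}.

We next turn to initial conditions in the class
$$
\mathcal{F}:=\big\{z\in L^\infty_+(\real^N)\ :\ \|z\|_{L^\infty(B(0,r))}=o(r^\gamma) \text{ as } r\to0\big\}.
$$

\begin{theorem}[Sharp threshold]\label{th.thr}
Let $\phi\in\mathcal{F}$, $\phi\not\equiv0$, and let $u_\lambda$ be the solution with initial condition $\lambda\phi$, $\lambda>0$. There is $\lambda^*\in(0,\infty)$ with the following properties.
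\begin{enumerate}[(i)]
\item If $\lambda>\lambda^*$, then $u_\lambda$ is focusing, and thus satisfies \eqref{rate}.
\item If $\lambda<\lambda^*$, then $t^\alpha\|u_\lambda(t)\|_\infty\to0$ as $t\to\infty$.
\item If $\lambda=\lambda^*$, then $u_\lambda$ is not focusing and there is $\rho>0$ such that
$$
\liminf_{t\to\infty}t^\alpha\|u_\lambda(t)\|_\infty>0, \qquad \lim_{t\to\infty}\ \sup_{|x|\le\rho t^{-\beta}}t^\alpha u_\lambda(t,x)=0.
$$
\end{enumerate}
\end{theorem}

No symmetry, continuity or compactness of the support is required of $\phi$. The proof, in Section~\ref{sec.thr}, rests on an amplification property: a fixed ratio between two solutions which stay away from the origin grows without bound. It combines the homogeneity device of B\'enilan and Crandall \cite{BC81} with the idea, found in Zlato\v{s}' work \cite{Zl06}, of comparing solutions through a time-dependent factor.

The threshold is governed by a second self-similar solution.

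\begin{theorem}[Dead-core self-similar solution]\label{th.dc}
Eq.~\eqref{eq1} has exactly one non-zero solution of the form
$$
V(t,x)=t^{-\alpha}g(|x|t^\beta)
$$
with a bounded profile $g\ge0$ vanishing in a neighborhood of zero. The set $\{g>0\}$ is an interval $(\xi_*,\xi^*)$ with $0<\xi_*<\xi^*<\infty$. If the function $\phi$ in Theorem~\ref{th.thr} is radially symmetric, then
\begin{equation}\label{convV}
\lim_{t\to\infty}t^\alpha\|u_{\lambda^*}(t)-V(t)\|_\infty=0.
\end{equation}
If $N=1$ and $\phi$ is not assumed to be even, then \eqref{convV} holds with $V$ replaced by one of the functions $V$, $V\mathbf{1}_{\{x>0\}}$, $V\mathbf{1}_{\{x<0\}}$.
\end{theorem}

The support of $V$ is an annulus which comes from infinity at $t=0$ and collapses onto the origin as $t\to\infty$. Unlike \cite{ILS2,IM26}, we do not use a phase space analysis, and the sign of $m+q-2$ plays no role. In Section~\ref{sec.dc} we obtain existence, uniqueness and convergence together by intersection comparison. This follows the ``steepness'' argument for traveling waves, see \cite{DGM14}, and \cite{Ga04} for Sturmian methods in degenerate equations.

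Below the threshold, the behavior depends on the order of vanishing of $u_0$ at the origin. Note that $\gamma<\sigma/(1-q)$ by \eqref{range}.

\begin{theorem}[Behavior below the threshold]\label{th.sub}
In the setting of Theorem~\ref{th.thr}, let $\lambda<\lambda^*$.
\begin{enumerate}[(i)]
\item If $\phi(x)=O(|x|^{\sigma/(1-q)})$ as $x\to0$, then $u_\lambda$ vanishes in finite time.
\item If $\lambda\phi(x)\sim b|x|^a$ as $x\to0$, with $b>0$ and $\gamma<a<\sigma/(1-q)$, then
$$
\lim_{t\to\infty}\ \sup_{x\in\real^N}\big|t^{a\nu}u_\lambda(t,x)-\omega(|x|t^\nu)\big|=0,
$$
where
$$
\nu:=\frac{1}{\sigma-a(1-q)}, \qquad \omega(\zeta):=\big[b^{1-q}\zeta^{a(1-q)}-(1-q)\zeta^\sigma\big]_+^{1/(1-q)}.
$$
\end{enumerate}
\end{theorem}

Part (i) extends the extinction result of \cite{IL23}, in the range \eqref{range}, to the endpoint exponent and to the optimal range of amplitudes. Part (ii) shows that the exponent cannot be lowered. The proof is in Section~\ref{sec.sub}.

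Together, these theorems identify the limit of $t^\alpha u(t,t^{-\beta}y)$ whenever $u_0(x)/|x|^\gamma$ tends to zero or to infinity as $x\to0$, with one exception: non-radial threshold solutions in dimension $N\ge2$, for which we only prove Theorem~\ref{th.thr}(iii). We also leave open the limit of non-focusing solutions with $u_0\notin\mathcal{F}$. Proposition~\ref{prop.opt} shows that other behaviors do occur for such data.

\section{Basic properties and local barriers}\label{sec.basic}

As in \cite{ILS}, a solution is a bounded non-negative function with $u^m\in L^2((0,T),H^1_{\rm loc}(\real^N))$ for all $T>0$, which satisfies \eqref{eq1}, \eqref{ic} in the weak sense. We write $C$ and $c$ for positive universal constants, unless stated otherwise. We use the following known results.

\begin{enumerate}[(P1)]
\item \emph{Well-posedness} \cite[Theorem~1.1, Sections~2 and~3]{ILS}. The solution exists and is unique. With $M:=\|u_0\|_\infty$, we have $u\le M$ and
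\begin{equation}\label{supp}
u(t,x)=0 \quad\text{for}\quad |x|\ge C\max\big\{(M^{1-q}/t)^{1/\sigma},M^{1/\gamma}\big\}.
\end{equation}
The map $u_0\mapsto u(t)$ is order-preserving and continuous from $L^\infty_+$ to $L^1_{\rm loc}$. The comparison principle also holds between bounded weak subsolutions and supersolutions in a bounded cylinder which are ordered on its parabolic boundary \cite{Ot96}.

\item \emph{The profile of $U$} \cite[Theorem~1.2 and Section~4.2]{ILS}. There is $\xi_0>0$ such that $f>0$ on $[0,\xi_0)$, $f'<0$ on $(0,\xi_0)$, $f=0$ on $[\xi_0,\infty)$ and $(f^m)'(\xi_0)=0$. Moreover, $f\in C^2([0,\xi_0))$ solves
\begin{equation}\label{ODE}
(f^m)''+\frac{N-1}{\xi}(f^m)'+\alpha f-\beta\xi f'-\xi^\sigma f^q=0.
\end{equation}

\item \emph{Equicontinuity} \cite{DB83,Sa83}. A bounded weak solution to $\partial_tz-\Delta z^m=h$ in a cylinder, with $h$ bounded, is continuous. Its interior modulus of continuity depends only on $N$, $m$, $\|z\|_\infty$, $\|h\|_\infty$ and the distance to the parabolic boundary. Thus a locally bounded family of solutions to \eqref{eq1} is relatively compact for the locally uniform convergence in $t>0$, and the limits are solutions by the local energy estimate.

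\item \emph{The porous medium equation}. Let $w$ solve $\partial_tw=\Delta w^m$ with a bounded non-negative initial condition of mass one supported in $\overline{B}(0,1)$. Then $w(t)$ has compact support and mass one, and $\|w(t)\|_\infty\le Ct^{-N/(N(m-1)+2)}$, see \cite{Va07}. The Aronson--Caffarelli inequality \cite{AC83} reads
\begin{equation}\label{AC}
1\le C\big(T^{-1/(m-1)}+T^{N/2}w(T,0)^{1+N(m-1)/2}\big), \qquad T>0.
\end{equation}
\end{enumerate}

The exponents \eqref{exp} satisfy
\begin{equation}\label{rel}
\beta\sigma=1+\alpha(1-q), \qquad\text{that is,}\qquad \sigma=\frac1\beta+\gamma(1-q).
\end{equation}
Eq.~\eqref{eq1}, as well as the functions $U$ and $|x|^\gamma$, is invariant under the scaling
$$
\mathcal{S}_ku(t,x):=k^\alpha u(kt,k^{-\beta}x), \qquad k>0.
$$
For $\eps\in(0,A]$, the function $\eps|x|^\gamma$ is a stationary supersolution, see \eqref{stat}. Comparison in a large ball therefore gives
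\begin{equation}\label{persist}
u(t_1)\le\eps|x|^\gamma \quad\Longrightarrow\quad u(t)\le\eps|x|^\gamma \text{ for all } t\ge t_1.
\end{equation}

We need two local estimates. The first one ignores the absorption.

\begin{lemma}\label{lem.crude}
Let $z$ be a weak subsolution to the porous medium equation in $(0,\infty)\times B(x_0,r)$, continuous for $t>0$, with $0\le z\le M$ and $z(0)\le\eps$. Then $z(t,x_0)\le\eps+CM^mr^{-2}t$ for $t>0$.
\end{lemma}

\begin{proof}
We may assume that $0<\eps\le M$. Set $\bar z:=\eps+M|x-x_0|^2/r^2+\Lambda t$. As long as $\Lambda t\le M$, we have $\bar z\le3M$ and $|\nabla\bar z|^2\le4M\bar z/r^2$ in the ball, so that
$$
\Delta\bar z^m\le m(2N+4m-4)3^{m-1}M^mr^{-2}=:\Lambda.
$$
Thus $z\le\bar z$ for $\Lambda t\le M$ by comparison. For $\Lambda t>M$ the estimate is trivial.
\end{proof}

The second one says that, where $u_0$ is small compared to $|x|^\gamma$, the solution almost obeys the differential equation $\partial_tu=-|x|^\sigma u^q$. The upper barrier is a time-dependent variant of the one in \cite[Section~3]{ILS}, which comes from \cite{EK79,Ka84}.

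\begin{lemma}\label{lem.bar}
Let $D>0$ and $\eta\in(0,1/2]$. There are $\eps_1=\eps_1(D,\eta)>0$ and $\theta=\theta(D,\eta)>0$ such that the following holds for $x_0\ne0$ and $\eps\in[0,\eps_1]$.
\begin{enumerate}[(i)]
\item If $u\le D|x|^\gamma$ in $(0,\infty)\times\real^N$ and $u_0\le\eps|x_0|^\gamma$ in $B(x_0,\eta|x_0|)$, then
$$
u(t,x_0)^{1-q}\le\big[(\eps|x_0|^\gamma)^{1-q}-(1-q)(1-\eta)^{\sigma+1}|x_0|^\sigma t\big]_+, \qquad 0<t\le\theta|x_0|^{-1/\beta}.
$$
\item If $u_0\ge\eps|x_0|^\gamma$ in $B(x_0,\eta|x_0|)$, then
$$
u(t,x_0)^{1-q}\ge\big[(\eps|x_0|^\gamma)^{1-q}-(1-q)(1+\eta)^{\sigma+1}|x_0|^\sigma t\big]_+, \qquad t>0.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling and \eqref{rel} we may take $|x_0|=1$. We work in the ball $B(x_0,\eta)$.

(i) Set $M:=2^\gamma D$, $p:=2m/(m-1)$, $\Lambda:=2p(p+N-2)(eM)^{m-1}\eta^{-2}$ and $\theta:=1/\Lambda$. Define
$$
P(t,x):=Me^{\Lambda t}\Big(\frac{|x-x_0|}{\eta}\Big)^{2/(m-1)}, \qquad Z(t):=\big[\eps^{1-q}-(1-q)(1-\eta)^{\sigma+1}t\big]_+^{1/(1-q)},
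$$
and $W:=(P^m+Z^m)^{1/m}$. For $t\le\theta$ we have $\Delta W^m=\Delta P^m\le\Lambda P/2$. Since $Z'=-(1-\eta)^{\sigma+1}Z^q$, $Z\le W$ and $|x|\ge1-\eta$, we obtain, almost everywhere,
$$
\mathcal{L}W\ge\Big(\frac PW\Big)^{m-1}\Lambda P-\frac\Lambda2P+\eta(1-\eta)^\sigma Z^q.
$$
Where $P\ge Z$, we have $(P/W)^{m-1}\ge1/2$, hence $\mathcal{L}W\ge0$. Where $P<Z$, we have $P\le\eps^{1-q}Z^q$, hence $\mathcal{L}W\ge0$ provided $\Lambda\eps_1^{1-q}\le2\eta(1-\eta)^\sigma$. Finally, $W(0)\ge\eps\ge u_0$ in the ball and $W\ge M\ge u$ on its boundary. Therefore $u(t,x_0)\le W(t,x_0)=Z(t)$ for $t\le\theta$.

(ii) Set $w:=\psi_+^{1/(1-q)}$, where
$$
\psi(t,x):=\eps^{1-q}\Big(1-\frac{|x-x_0|^2}{\eta^2}\Big)-(1-q)(1+\eta)^{\sigma+1}t.
$$
Since $m/(1-q)>1$, convexity gives $\Delta w^m\ge\frac{m}{1-q}w^{m-1+q}\Delta\psi$ in the sense of distributions. As $w\le\eps$,
$$
\mathcal{L}w\le w^q\Big[-(1+\eta)^{\sigma+1}+\frac{2Nm\,\eps^{m-q}}{(1-q)\eta^2}+(1+\eta)^\sigma\Big]\le0,
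$$
provided $2Nm\,\eps_1^{m-q}\le(1-q)\eta^3$. Since $w(0)\le u_0$ and $w$ vanishes on the boundary of the ball, $w\le u$.
\end{proof}

\section{Universal bound and basin of attraction}\label{sec.basin}

We prepare the proof of Theorem~\ref{th.basin} with three lemmas.

\begin{lemma}\label{lem.univ}
Let $u$ be the solution to \eqref{eq1}, \eqref{ic}. For all sufficiently small $s>0$ we have $u(t)\le U(t+s)$ for $t\ge s$. In particular, $u\le U$.
\end{lemma}

\begin{proof}
By \eqref{supp}, for small $s$ the function $u(s)$ is bounded by $\|u_0\|_\infty$ and supported in a ball of radius $O(s^{-1/\sigma})$. On the other hand, $U(2s,x)\ge(2s)^{-\alpha}f(\xi_0/2)$ for $|x|\le\xi_0(2s)^{-\beta}/2$, and $\beta>1/\sigma$ by \eqref{rel}. Hence $u(s)\le U(2s)$ for small $s$. We apply the comparison principle and then let $s\to0$.
\end{proof}

\begin{lemma}\label{lem.lip}
The profile $f$ is Lipschitz continuous. Consequently, $|\partial_tU|\le Ct^{-\alpha-1}$.
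\end{lemma}

\begin{proof}
On $(\xi_0/2,\xi_0)$, set $p:=-\xi^{N-1}(f^m)'>0$ and $\Theta:=p/(mf^{m-1+q})=\xi^{N-1}|f'|f^{-q}$. By \eqref{ODE},
$$
p'\ge\xi f^q\big(\beta\Theta-\xi^{N-2+\sigma}\big).
$$
Let $\Theta_0$ be the maximum of $\xi^{N-2+\sigma}/\beta$ on $[\xi_0/2,\xi_0]$. Wherever $\Theta>\Theta_0$ we have $p'>0$, and then $\Theta'>0$ because $f$ decreases. Thus, if $\Theta$ exceeded $\Theta_0$ at some point, $p$ would increase from that point up to $\xi_0$, contradicting $p(\xi_0)=0$. Therefore $\Theta\le\Theta_0$ and $f'$ is bounded.
\end{proof}

The main step is that a large amount of mass always reaches the origin.

\begin{lemma}\label{lem.mass}
There is a universal $K>0$ such that $u$ is focusing whenever $\int_{B(0,r)}u_0\,dx\ge Kr^{N+\gamma}$ for some $r>0$.
\end{lemma}

\begin{proof}
By scaling and comparison, we may assume that $r=1$ and that $u_0$ is supported in $\overline{B}(0,1)$ and has mass $K\ge1$. The function $z(t,x):=K^{-1}u(K^{1-m}t,x)$ solves
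$$
\partial_tz=\Delta z^m-K^{q-m}|x|^\sigma z^q, \qquad \|z(0)\|_1=1.
$$
Let $w$ be the solution to the porous medium equation with $w(0)=z(0)$, so that $z\le w$. By \eqref{AC}, there are universal constants $T$ and $c_0>0$ such that $w(T,0)\ge c_0$.

Fix $p$ with $pq>\sigma+N(1-q)$ and set $\chi(x):=(1+|x|^2)^{p/2}$. Then
$$
\frac{d}{dt}\int_{\real^N}w\chi\,dx=\int_{\real^N}w^m\Delta\chi\,dx\le C\|w(t)\|_\infty^{m-1}\int_{\real^N}w\chi\,dx,
$$
and $\|w(t)\|_\infty^{m-1}$ is integrable on $(0,T)$ by (P4). Hence $\int w\chi\,dx\le C$ on $(0,T)$, and H\"older's inequality gives $\int|x|^\sigma w^q\,dx\le C$ on $(0,T)$. Comparing the masses of $w$ and $z$, we find
$$
\|w(T)-z(T)\|_1=K^{q-m}\int_0^T\int_{\real^N}|x|^\sigma z^q\,dx\,dt\le CK^{q-m}.
$$
By (P3) and (P4), both $w(T)$ and $z(T)$ have a universal modulus of continuity near the origin. If $z(T,0)=0$, then $w(T)-z(T)\ge c_0/2$ in a ball of universal radius. This contradicts the last estimate when $K$ is large enough.
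\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.basin}]
The bound $u\le U$ is in Lemma~\ref{lem.univ}. Statement (a) implies (b) because $f(0)>0$, (b) implies (c) by the continuity of $u(t_0)$, and (c) implies (b) by Lemma~\ref{lem.mass}.

Assume (b). As in \cite[Section~5]{ILS}, we have $u(t_0)\ge U(t_0+\tau_2)$ for $\tau_2$ large, whence $u(t)\ge U(t+\tau_2)$ for $t\ge t_0$. Together with Lemma~\ref{lem.univ}, this gives (d).

Finally, (d) and Lemma~\ref{lem.lip} imply that, for large $t$,
$$
f(0)\big[t^{-\alpha}-(t+\tau_1)^{-\alpha}\big]\le\|U(t)-u(t)\|_\infty\le\|U(t)-U(t+\tau_2)\|_\infty\le C\tau_2t^{-\alpha-1}.
$$
This proves \eqref{rate} and (a).
\end{proof}

\section{The sharp threshold}\label{sec.thr}

We first show that a non-focusing solution with $u_0\in\mathcal{F}$ splits into two independent parts. We then prove that the outer part either vanishes in finite time or is unstable.

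\subsection{Non-focusing solutions}

By Theorem~\ref{th.basin}, a non-focusing solution satisfies
\begin{equation}\label{mass}
\int_{B(0,r)}u(t,x)\,dx<Kr^{N+\gamma}, \qquad t\ge0,\ r>0.
\end{equation}
We turn this into a pointwise bound by rescaling around an almost maximal point, in the manner of \cite{GS81}.

\begin{lemma}\label{lem.point}
If $u$ is not focusing and $u_0\le D_0|x|^\gamma$, then $u\le C(1+D_0)|x|^\gamma$ in $(0,\infty)\times\real^N$.
\end{lemma}

\begin{proof}
Fix $\delta>0$ and let $\Lambda<\infty$ be the supremum of $u(t,x)/(\delta+|x|)^\gamma$ over $t>0$ and $x\in\real^N$. Assume that $\Lambda\ge1+2^{\gamma+2}D_0$. It suffices to bound $\Lambda$ by a universal constant and to let $\delta\to0$.

Pick $(t_1,x_1)$ such that $u(t_1,x_1)\ge\Lambda r^\gamma/2$, where $r:=\delta+|x_1|$, and define
$$
z(s,y):=\frac{1}{\Lambda r^\gamma}\,u\big(r^2(\Lambda r^\gamma)^{1-m}s,\,x_1+ry\big), \qquad s>0,\ |y|<1.
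$$
Since $\delta+|x_1+ry|\le2r$, we have $z\le2^\gamma$ and $z(0)\le1/4$. As $\gamma(m-q)=\sigma+2$,
$$
0\le\Delta z^m-\partial_sz=\Lambda^{q-m}\Big(\frac{|x_1+ry|}{r}\Big)^\sigma z^q\le C.
$$
At the time $s_1$ corresponding to $t_1$ we have $z(s_1,0)\ge1/2$, so that $s_1\ge c$ by Lemma~\ref{lem.crude}. By (P3), $z(s_1)\ge1/4$ in a ball of universal radius. Thus $\int_{B(0,2r)}u(t_1,x)\,dx\ge c\Lambda r^{N+\gamma}$, and \eqref{mass} gives $\Lambda\le C$.
\end{proof}

\begin{definition}\label{def.ann}
Let $\rho>0$ and $t_0>0$. A solution $v$ to \eqref{eq1} on $[t_0,\infty)\times\real^N$ is \emph{$\rho$-annular} if, for all $t\ge t_0$, we have $v(t)\le U(t)$ and $v(t,x)=0$ for $|x|\le\rho t^{-\beta}$.
\end{definition}

From now on, $\kappa:=(1-q)2^{-\sigma-1}$.

\begin{proposition}\label{prop.split}
Let $u$ be a non-focusing solution with $u_0\in\mathcal{F}$. There is $\rho>0$ such that, for every small $\eps>0$, there is $r_\eps>0$ with
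\begin{equation}\label{inner}
u(t,x)\le|x|^\gamma\big[\eps^{1-q}-\kappa t|x|^{1/\beta}\big]_+^{1/(1-q)}, \qquad t>0,\ |x|\le\min\{r_\eps,\rho t^{-\beta}\}.
\end{equation}
In particular:
\begin{enumerate}[(i)]
\item the supremum of $u(t,x)/|x|^\gamma$ over $0<|x|\le\rho t^{-\beta}$ tends to zero as $t\to\infty$;
\item for each $\delta\in(0,\rho)$ and all large $t$, we have $u(t,x)=0$ for $\delta\le|x|t^\beta\le\rho$;
\item for $t_0$ large, the \emph{outer part} $v:=u\mathbf{1}_{\{|x|>\rho t^{-\beta}\}}$ is a $\rho$-annular solution on $[t_0,\infty)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $u_0\in\mathcal{F}$, Lemma~\ref{lem.point} gives $u\le D|x|^\gamma$ for some $D>0$. Set $\rho:=\theta(D,1/2)^\beta$. Given $\eps\le\eps_1(D,1/2)$, there is $r_\eps$ such that $u_0\le\eps|x_0|^\gamma$ in $B(x_0,|x_0|/2)$ whenever $0<|x_0|\le r_\eps$. Then \eqref{inner} is Lemma~\ref{lem.bar}(i).

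For large $t$ we have $\rho t^{-\beta}\le r_\eps$, and (i) and (ii) follow since $\eps$ is arbitrarily small. By (ii) with $\delta=\rho/2$, for large $t$ the function $v$ is the product of $u$ by a smooth function of $|x|t^\beta$ which equals $0$ or $1$ near each point of the support of $u$. Hence $v$ is a solution, and $v\le u\le U$.
\end{proof}

\subsection{Annular solutions}

\begin{lemma}\label{lem.small}
There is a universal $\eps_0\in(0,A]$ such that a $\rho$-annular solution $v$ vanishes in finite time as soon as $v(t_1)\le\eps_0|x|^\gamma$ for some $t_1\ge t_0$. Consequently, either $v$ vanishes in finite time or
\begin{equation}\label{lower}
\|v(t)\|_\infty\ge\eps_0\rho^\gamma t^{-\alpha}, \qquad t\ge t_0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta:=\theta(A,1/2)$ and choose $\eps_0\le A$ such that $2^\gamma\eps_0\le\eps_1(A,1/2)$ and $(2^\gamma\eps_0)^{1-q}\le\kappa\theta$. By \eqref{persist}, $v(t)\le\eps_0|x|^\gamma$ for all $t\ge t_1$. Let $r>0$ be such that $v(t_1)=0$ in $B(0,2r)$, let $t\ge t_1+\theta r^{-1/\beta}$, and let $x_0\ne0$.

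If $t-t_1\ge\theta|x_0|^{-1/\beta}$, we apply Lemma~\ref{lem.bar}(i) with $\eps=2^\gamma\eps_0$ and initial time $t-\theta|x_0|^{-1/\beta}$, and obtain $v(t,x_0)=0$. Otherwise $|x_0|<r$, and the same lemma with $\eps=0$ and initial time $t_1$ again gives $v(t,x_0)=0$. Thus $v(t)\equiv0$.

Finally, $|x|^\gamma\ge\rho^\gamma t^{-\alpha}$ on the support of $v(t)$. So if \eqref{lower} fails at some time, then $v\le\eps_0|x|^\gamma$ at that time.
\end{proof}

The next result is the amplification property announced in the Introduction.

\begin{lemma}\label{lem.amp}
Let $v$ be a $\rho$-annular solution on $[t_0,\infty)$ and let $a_0>1$. If the solution $\tilde u$ with initial condition $a_0v(t_0)$ is not focusing, then $v$ vanishes in finite time.
\end{lemma}

\begin{proof}
On the support of $v(s)$ we have $v\le f(0)s^{-\alpha}$ and $|x|\ge\rho s^{-\beta}$. By \eqref{rel},
\begin{equation}\label{Q}
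v(s,x)^{1-q}\le Qs|x|^\sigma, \qquad s\ge t_0, \qquad Q:=f(0)^{1-q}\rho^{-\sigma}.
\end{equation}
Set $\mu:=(1-a_0^{q-m})/Q>0$ and define, for $s\ge t_0$,
$$
a(s):=a_0\Big(\frac{s}{t_0}\Big)^\mu, \qquad t(s):=\int_{t_0}^sa(\tau)^{1-m}\,d\tau, \qquad w(t(s),x):=a(s)v(s,x).
$$
In the weak sense,
$$
\mathcal{L}w=a^{m-1}a'v-(a^m-a^q)|x|^\sigma v^q=a^mv^q\Big[\frac\mu sv^{1-q}-(1-a^{q-m})|x|^\sigma\Big]\le0,
$$
by \eqref{Q} and the inequality $a\ge a_0$. For each $S>t_0$, the function $w$ is bounded and compactly supported on $[0,t(S)]\times\real^N$, and $w(0)=\tilde u(0)$. Hence $a(s)v(s)\le\tilde u(t(s))$ for all $s\ge t_0$.

Since $\tilde u(0)$ vanishes near the origin, Lemma~\ref{lem.point} gives $\tilde u\le D|x|^\gamma$ for some $D>0$. As $a(s)\to\infty$, we obtain $v(s)\le\eps_0|x|^\gamma$ for large $s$, and Lemma~\ref{lem.small} applies.
\end{proof}

\subsection{Existence and uniqueness of the threshold}

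Let $u_0\in\mathcal{F}$. We call $u$ \emph{subthreshold} if it is not focusing and its outer part vanishes in finite time. In that case Proposition~\ref{prop.split}(i) gives
\begin{equation}\label{subdecay}
\lim_{t\to\infty}\ \sup_{x\ne0}\frac{u(t,x)}{|x|^\gamma}=0 \qquad\text{and}\qquad \lim_{t\to\infty}t^\alpha\|u(t)\|_\infty=0.
\end{equation}
Conversely, assume that $u(t_1)\le\eps_0|x|^\gamma$. This bound persists by \eqref{persist}, so $u$ is not focusing by Theorem~\ref{th.basin}, and its outer part vanishes in finite time by Lemma~\ref{lem.small}. Thus
\begin{equation}\label{crit}
u \text{ is subthreshold} \iff u(t_1)\le\eps_0|x|^\gamma \text{ for some } t_1\ge0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th.thr}]
Introduce the disjoint sets
$$
\mathcal{A}:=\{\lambda>0 : u_\lambda \text{ is subthreshold}\}, \qquad \mathcal{C}:=\{\lambda>0 : u_\lambda \text{ is focusing}\}.
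$$
By \eqref{crit}, Lemma~\ref{lem.mass} and comparison, $\mathcal{A}$ and $\mathcal{C}$ are intervals, which contain all small and all large values of $\lambda$, respectively. By (P1), (P3) and the bound $u_\mu\le U$,
\begin{equation}\label{cont}
u_\mu\to u_\lambda \text{ uniformly on } [t_2,t_1]\times\real^N \text{ as } \mu\to\lambda, \qquad 0<t_2<t_1.
\end{equation}
In particular, $\mathcal{C}$ is open.

\medskip

\noindent\textbf{Step 1. $\mathcal{A}$ is open}. Let $\lambda\in\mathcal{A}$. By \eqref{subdecay}, there is $t_1>0$ with $u_\lambda(t_1)\le\eps_0|x|^\gamma/4$. By \eqref{inner} and since $\phi\in\mathcal{F}$, we can fix $r>0$ such that
$$
u_\lambda\le\frac{\eps_0}{4}r^\gamma \text{ on } (0,t_1]\times\partial B(0,r), \qquad 2\lambda\phi\le\frac{\eps_0}{2^{\gamma+2}}|x|^\gamma \text{ in } B(0,2r).
$$
We apply Lemma~\ref{lem.crude} in the balls $B(x_0,r)$ with $|x_0|=r$. It provides $t_2\in(0,t_1)$ such that $u_\mu\le\eps_0r^\gamma$ on $(0,t_2]\times\partial B(0,r)$ for all $\mu\in(\lambda,2\lambda)$. For $\mu$ close to $\lambda$, it then follows from \eqref{cont} that $u_\mu\le\eps_0|x|^\gamma$ on $(0,t_1]\times\partial B(0,r)$ and on $\{t_1\}\times\{|x|\ge r\}$. Comparison with $\eps_0|x|^\gamma$ in $(0,t_1)\times B(0,r)$ gives $u_\mu(t_1)\le\eps_0|x|^\gamma$ in $\real^N$. Thus $\mu\in\mathcal{A}$ by \eqref{crit}.

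\medskip

\noindent\textbf{Step 2. If $\lambda<\mu$ and $\mu\notin\mathcal{C}$, then $\lambda\in\mathcal{A}$}. Set $a_0:=\mu/\lambda>1$. The function $a_0u_\lambda(a_0^{m-1}t,x)$ solves \eqref{eq1} with the absorption multiplied by $a_0^{m-q}>1$. It is therefore a subsolution with initial condition $\mu\phi$, and lies below $u_\mu$. Let $v$ be the outer part of the non-focusing solution $u_\lambda$, defined on $[t_0,\infty)$. Then $a_0v(t_0)\le u_\mu(a_0^{1-m}t_0)$, so the solution starting from $a_0v(t_0)$ is not focusing. By Lemma~\ref{lem.amp}, $v$ vanishes in finite time.

\medskip

We conclude that $\mathcal{A}=(0,\lambda^*)$ and $\mathcal{C}=(\lambda^*,\infty)$ for some $\lambda^*\in(0,\infty)$. This gives (i) and, by \eqref{subdecay}, (ii). The solution $u_{\lambda^*}$ is not focusing and its outer part does not vanish in finite time. Hence (iii) follows from \eqref{lower} and Proposition~\ref{prop.split}(i).
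\end{proof}

\section{Existence and uniqueness of a dead-core self-similar solution}\label{sec.dc}

The core of this section is a Liouville theorem for annular solutions defined for all positive times. It requires two preliminary results.

\subsection{Solutions crossing once}

A radially symmetric function $z$ is said to have \emph{type $(+,-)$} if there is $r\in[0,\infty]$ such that $z\ge0$ a.e. in $\{|x|<r\}$ and $z\le0$ a.e. in $\{|x|>r\}$. This property is stable under convergence almost everywhere. For continuous $z$, it means that there are no radii $r_1<r_2$ with $z(r_1)<0<z(r_2)$. The following is a form of Sturm's theorem. We prove it because the equation is degenerate and the absorption is not Lipschitz continuous.

\begin{lemma}\label{lem.sturm}
Let $u_1$ and $u_2$ be solutions with radially symmetric, compactly supported initial conditions. If $u_1(0)-u_2(0)$ has type $(+,-)$, then so has $u_1(t)-u_2(t)$ for all $t>0$.
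\end{lemma}

\begin{proof}
Since $u_i(0)\le U(\tau)$ for small $\tau$, both solutions are supported for all times in the interior of a fixed ball $B$ centered at the origin. They thus solve the homogeneous Dirichlet problem in $B$.

For $\tau>0$ and $z\in L^\infty_+(B)$, let $J_\tau z:=w$ be the unique non-negative solution to
\begin{equation}\label{res}
w-\tau\Delta w^m+\tau|x|^\sigma w^q=z \text{ in } B, \qquad w^m\in H^1_0(B).
\end{equation}
It satisfies $w\le\|z\|_\infty$ and $w^m\in C^1(\overline{B})$, and it is radially symmetric if $z$ is. As the absorption is non-decreasing in $w$, the map $J_\tau$ is a contraction in $L^1(B)$. By the Crandall--Liggett theorem \cite{CL71}, this implicit scheme converges to the weak solution; that is, $J_{t/n}^nu_i(0)\to u_i(t)$ in $L^1(B)$, see \cite[Chapter~10]{Va07} and \cite[Section~2]{ILS}. It therefore suffices to show that $w_1-w_2:=J_\tau z_1-J_\tau z_2$ has type $(+,-)$ whenever $z_1-z_2$ has.

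Let $I$ be a connected component of the set of radii where $w_1>w_2$, and set $\mathcal{O}:=\{x\in B:|x|\in I\}$. Testing the difference of the equations \eqref{res} with $\varphi:=(w_1^m-w_2^m)\mathbf{1}_{\mathcal{O}}\in H^1_0(B)$ gives
$$
\int_{\mathcal{O}}(z_1-z_2)\varphi\,dx\ge\int_{\mathcal{O}}(w_1-w_2)\varphi\,dx>0.
$$
Hence $z_1>z_2$ on a subset of $\mathcal{O}$ of positive measure. The same holds with the indices exchanged. If $(w_1-w_2)(r_1)<0<(w_1-w_2)(r_2)$ with $r_1<r_2$, then the component containing $r_1$ lies to the left of the one containing $r_2$. Thus $z_1-z_2$ cannot have type $(+,-)$.
\end{proof}

\subsection{Uniqueness at an interface}

By a \emph{dead-core profile} we mean a continuous function $g\ge0$, $g\not\equiv0$, with compact support in $(0,\infty)$, such that $t^{-\alpha}g(|x|t^\beta)$ is a weak solution to \eqref{eq1}. In terms of the flux $H$ used in \cite{ILS}, the equation reads, in the sense of distributions,
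\begin{equation}\label{flux}
\begin{split}
H&:=\xi^{N-1}(g^m)'-\beta\xi^Ng,\\
H'&=h(\xi,g):=\xi^{N-1}\big[\xi^\sigma g^q-(\alpha+N\beta)g\big].
\end{split}
\end{equation}
Thus $H$ and $g^m$ are of class $C^1$, and $g$ is a classical solution to \eqref{ODE} where it is positive. Since $g^m\ge0$, both $(g^m)'$ and $H$ vanish at the zeros of $g$. It follows that $g\mathbf{1}_I$ is again a dead-core profile for every component $I$ of $\{g>0\}$.

\begin{lemma}\label{lem.interf}
Let $g_1$ and $g_2$ be dead-core profiles whose positivity sets are intervals. If these intervals have the same left endpoint, or the same right endpoint, then $g_1=g_2$.
\end{lemma}

\begin{proof}
Let $\bar\xi>0$ be the common endpoint. Set $e:=1$ if it is the left one and $e:=-1$ otherwise. In this proof the constants may depend on $\bar\xi$. For $\delta>0$ small, in the rectangle $|\xi-\bar\xi|\le\delta$, $0<g\le\delta$, we have
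\begin{equation}\label{hest}
h>0, \qquad \frac q2\le g\,\partial_g\ln h\le q, \qquad |\partial_\xi\ln h|\le C.
\end{equation}

We first check that $eg_i'\ge0$ near $\bar\xi$ on the side where $g_i>0$. At a critical point of $g_i$ close to $\bar\xi$, Eq.~\eqref{ODE} gives $(g_i^m)''=\xi^\sigma g_i^q-\alpha g_i>0$. So $g_i$ has no local maximum there, and it is monotone because $g_i(\bar\xi)=0$.

By \eqref{flux} and \eqref{hest}, the quantity $j=eH_i$ increases strictly from zero with the distance to $\bar\xi$. We take it as the independent variable on a small interval $(0,j_0]$, and write $\xi=X_i(j)$ and $g_i=Y_i(j)$. Then $X_i(0+)=\bar\xi$, $Y_i(0+)=0$, and
\begin{equation}\label{hodo}
X_i'=\frac{e}{h(X_i,Y_i)}, \qquad (Y_i^{m-1})'=\frac{m-1}{m}\,\frac{X_i}{h(X_i,Y_i)}\Big(\frac{j}{X_i^NY_i}+e\beta\Big)\ge0.
\end{equation}
Set $d:=\sup_{(0,j_0]}|X_1-X_2|\le2\delta$. By \eqref{hest} there is $C_3$, independent of $j_0$, with the following property. If $\ell:=\exp(C_3d)$ and $Y_1(j)\ge\ell Y_2(j)$, then, at this value of $j$,
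$$
X_1^NY_1\ge X_2^NY_2 \qquad\text{and}\qquad \frac{h(X_1,Y_1)}{X_1}\ge\frac{h(X_2,Y_2)}{X_2}.
$$
At such points, \eqref{hodo} gives $0\le(Y_1^{m-1})'\le(Y_2^{m-1})'$. Hence $Y_1^{m-1}-(\ell Y_2)^{m-1}$ is non-increasing wherever it is positive. Since it tends to zero as $j\to0$, it is never positive. Exchanging the indices, we obtain $|\ln(Y_1/Y_2)|\le C_3d$ on $(0,j_0]$.

By \eqref{hest} and \eqref{hodo}, this implies $|X_1'-X_2'|\le C_4d\,|X_2'|$, with $C_4$ independent of $j_0$. Integrating, we find
$$
d\le C_4d\,|X_2(j_0)-\bar\xi|.
$$
Therefore $d=0$ for $j_0$ small, and then $Y_1=Y_2$. The profiles thus coincide near $\bar\xi$, and everywhere by the Cauchy--Lipschitz theorem.
\end{proof}

\subsection{A Liouville theorem}

Let $\mathcal{W}_\rho$ be the set of radially symmetric functions on $(0,\infty)\times\real^N$ which are $\rho$-annular solutions on $[t_0,\infty)$ for every $t_0>0$ and do not vanish in finite time.

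\begin{proposition}\label{prop.liou}
The set $\mathcal{W}_\rho$ has at most one element. Such an element is self-similar, and the positivity set of its profile is an interval.
\end{proposition}

\begin{proof}
Assume that $\mathcal{W}_\rho$ is non-empty.

\medskip

\noindent\textbf{Step 1. $\mathcal{W}_\rho$ is totally ordered}. Let $W_1,W_2\in\mathcal{W}_\rho$ and $s_1>0$. If $s_2>0$ is so small that $\rho s_2^{-\beta}>\xi_0s_1^{-\beta}$, then the support of $W_1(s_1)$ lies in the dead core of $W_2(s_2)$. By Lemma~\ref{lem.sturm}, $W_1(t+s_1)-W_2(t+s_2)$ has type $(+,-)$ for all $t>0$. Letting first $s_2\to0$ and then $s_1\to0$, we see that $W_1(t)-W_2(t)$ has type $(+,-)$.

By symmetry, so has $W_2(t)-W_1(t)$. Hence $W_1(t)$ and $W_2(t)$ are ordered for each $t>0$. The order is the same along some sequence $t_n\to0$, and therefore for all $t>0$ by the comparison principle.

\medskip

\noindent\textbf{Step 2. The extremal elements are self-similar}. By (P3) and \eqref{lower}, the set $\mathcal{W}_\rho$ is compact for the locally uniform convergence. The functional
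$$
W\longmapsto\int_0^\infty e^{-t}t^{\alpha+N\beta}\|W(t)\|_1\,dt
$$
is strictly increasing on $\mathcal{W}_\rho$, and continuous since $W\le U$. By Step~1, its minimizer $V_1$ and its maximizer $V_2$ are the smallest and the largest elements of $\mathcal{W}_\rho$. Each $\mathcal{S}_k$ is an order-preserving bijection of $\mathcal{W}_\rho$, and thus fixes $V_1$ and $V_2$. Consequently, $V_i(t,x)=t^{-\alpha}g_i(|x|t^\beta)$ with dead-core profiles $g_1\le g_2$.

The set $I_i:=\{g_i>0\}$ is an interval. Indeed, two distinct components would generate two elements of $\mathcal{W}_\rho$ which are not ordered.

\medskip

\noindent\textbf{Step 3. $V_1=V_2$}. Assume for contradiction that $g_1\ne g_2$. By Lemma~\ref{lem.interf}, the closure of $I_1$ is contained in $I_2$. Moreover, $g_1<g_2$ in $I_1$, since a contact point would be a tangency and would contradict the Cauchy--Lipschitz theorem. By compactness, $g_2\ge a_0g_1$ for some $a_0>1$. The solution starting from $a_0V_1(1)$ lies below $V_2(1+\cdot)$ and is thus not focusing. By Lemma~\ref{lem.amp}, $V_1$ vanishes in finite time, a contradiction.
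\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.dc}]
The sets $\mathcal{W}_\rho$ increase as $\rho$ decreases. By Proposition~\ref{prop.liou}, their union $\mathcal{W}$ has at most one element.

Let $v$ be any radially symmetric $\rho$-annular solution on $[t_0,\infty)$ which does not vanish in finite time. Then $\mathcal{S}_kv$ is $\rho$-annular on $[t_0/k,\infty)$ and satisfies \eqref{lower}. By (P3), every sequence $k_n\to\infty$ has a subsequence along which $\mathcal{S}_{k_n}v$ converges locally uniformly to an element of $\mathcal{W}_\rho$. Thus $\mathcal{W}$ has exactly one element $V$, and the whole family $\mathcal{S}_kv$ converges to $V$. The supports of the functions $\mathcal{S}_kv(1)$ are uniformly bounded, so that
\begin{equation}\label{convv}
k^\alpha\|v(k)-V(k)\|_\infty=\|\mathcal{S}_kv(1)-V(1)\|_\infty\longrightarrow0 \qquad\text{as } k\to\infty.
\end{equation}
If $\phi$ is radially symmetric, the outer part of $u_{\lambda^*}$ is such a solution $v$. This proves the existence of $V$, whose profile has the stated form by Proposition~\ref{prop.liou}. Combining \eqref{convv} with Proposition~\ref{prop.split}(i) gives \eqref{convV}.

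Next, let $\tilde V$ be any self-similar solution as in the statement. Lemma~\ref{lem.univ} gives $\tilde V(t+s)\le U(t)$ for all $s,t>0$, whence $\tilde V\le U$. Therefore $\tilde V\in\mathcal{W}$ and $\tilde V=V$.

Finally, let $N=1$ and let $v$ be the outer part of $u_{\lambda^*}$. Since $v$ vanishes near $x=0$, the even functions $v^\pm(t,x):=v(t,\pm|x|)$ are annular solutions. Each of them either vanishes in finite time or satisfies \eqref{convv}, and they do not both vanish in finite time. This gives the last statement.
\end{proof}

\section{Large time behavior below the threshold}\label{sec.sub}

\begin{proof}[Proof of Theorem~\ref{th.sub}]
Set $u:=u_\lambda$ and $u_0:=\lambda\phi$. By Lemma~\ref{lem.point}, $u\le D|x|^\gamma$ for some $D>0$. Since $u$ is subthreshold, Proposition~\ref{prop.split}(ii) shows that, for every $\delta>0$,
\begin{equation}\label{shrink}
u(t,x)=0 \qquad\text{for } |x|\ge\delta t^{-\beta} \text{ and } t \text{ large}.
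\end{equation}

(i) There is $b>0$ such that $u_0\le b|x_0|^{\sigma/(1-q)}$ in $B(x_0,|x_0|/2)$ for all small $x_0\ne0$. As $\sigma/(1-q)>\gamma$, we may apply Lemma~\ref{lem.bar}(i) with $\eta=1/2$ and $\eps=b|x_0|^{\sigma/(1-q)-\gamma}$. With $\delta:=\theta(D,1/2)^\beta$, it gives, for large $t$,
$$
u(t,x_0)^{1-q}\le|x_0|^\sigma\big[b^{1-q}-\kappa t\big]_+=0, \qquad |x_0|\le\delta t^{-\beta}.
$$
Together with \eqref{shrink}, this proves that $u(t)\equiv0$ for large $t$.

(ii) Fix $\eta\in(0,1/2]$ and set $b_\pm:=b(1\pm\eta)^{a+1}$. For all small $x_0\ne0$,
$$
b_-|x_0|^a\le u_0\le b_+|x_0|^a \text{ in } B(x_0,\eta|x_0|), \qquad b_+|x_0|^{a-\gamma}\le\eps_1(D,\eta).
$$
With $\delta:=\theta(D,\eta)^\beta$, Lemma~\ref{lem.bar} gives, for large $t$ and $|x|\le\delta t^{-\beta}$,
\begin{equation}\label{sandwich}
\omega_\eta^-(|x|t^\nu)\le t^{a\nu}u(t,x)\le\omega_\eta^+(|x|t^\nu),
\end{equation}
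where
$$
\omega_\eta^\pm(\zeta):=\big[b_\pm^{1-q}\zeta^{a(1-q)}-(1-q)(1\mp\eta)^{\sigma+1}\zeta^\sigma\big]_+^{1/(1-q)}.
$$
The functions $\omega_\eta^\pm$ are compactly supported, and $\nu>\beta$ by \eqref{rel}. In view of \eqref{shrink}, the three terms in \eqref{sandwich} vanish for $|x|\ge\delta t^{-\beta}$ and $t$ large. Hence \eqref{sandwich} holds in $\real^N$ for large $t$. Since $\omega_\eta^\pm\to\omega$ uniformly as $\eta\to0$, the proof is complete.
\end{proof}

Our last statement shows that $o(r^\gamma)$ cannot be replaced by $O(r^\gamma)$ in the definition of $\mathcal{F}$.

\begin{proposition}\label{prop.opt}
Let $u_0(x)=\min\{b|x|^\gamma,1\}$ with $0<b\le A$. Then $u$ is not focusing, and there are $\delta>0$ and $b_0>0$ such that $u(t,x)\ge b_0|x|^\gamma$ for $|x|\le\delta t^{-\beta}$ and $t$ large. In particular, $u$ has none of the three behaviors listed in Theorem~\ref{th.thr}.
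\end{proposition}

\begin{proof}
The solution is not focusing by \eqref{persist}. Apply Lemma~\ref{lem.bar}(ii) with $\eta=1/2$ and $\eps=\min\{2^{-\gamma}b,\eps_1(A,1/2)\}$. For small $|x|$ it gives
$$
u(t,x)^{1-q}\ge|x|^{\gamma(1-q)}\big[\eps^{1-q}-Ct|x|^{1/\beta}\big]_+,
$$
and the lower bound follows.
\end{proof}

\end{document}
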